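\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\SVC}{\mathbf{SVC}}
\newcommand{\OD}{\mathbf{OD}}
\newcommand{\HOD}{\mathbf{HOD}}
\newcommand{\NT}{\mathbf{NT}}
\newcommand{\HNT}{\mathbf{HNT}}
\newcommand{\rL}{\mathbf{L}}
\newcommand{\rV}{\mathbf{V}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dB}{\mathbb B}
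\newcommand{\gm}{\mathfrak m}

\begin{document}

\title{A characterization of the models of Russell-nontypical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HNT$ be the class of sets that belong, hereditarily, to countable ordinal definable sets. Kanovei and Lyubetsky showed by examples that $\HNT$ can lie strictly between $\HOD$ and $\rV$, and that it can violate the axiom of choice. We determine all the possibilities. A countable transitive model of $\ZF$ is the $\HNT$ of a model of $\ZFC$ if and only if it satisfies Blass's principle $\SVC$ of small violations of choice. Thus the $\ZFC$-provable theory of $\HNT$ is exactly $\ZF+\SVC$. We also characterize the pairs $\langle\HOD,\HNT\rangle$. Both results persist if countability is replaced by any larger bound on cardinality. Finally, after forcing with $\lambda^{<\omega}$ over $\rL$, for any infinite $\lambda$, every $\OD$ set of size less than the continuum consists of $\OD$ elements.
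\end{abstract}

\section{Introduction}

A set belongs to G\"odel's class $\HOD$ when it is, hereditarily, singled out by a formula with ordinal parameters. A larger inner model appears if the formula only has to confine the set to a small family of candidates. Tzouvaras \cite{tz} proposed this weakening as a set-theoretic version of Russell's notion of a nontypical object.

\begin{definition}
Let $\kappa$ be an infinite cardinal. We write $x\in\NT_\kappa$ if $x$ is an element of an $\OD$ (ordinal definable) set of cardinality $<\kappa$. We write $x\in\HNT_\kappa$ if the transitive closure of $\{x\}$ is included in $\NT_\kappa$. The members of $\NT=\NT_{\aleph_1}$ are called \emph{nontypical}, and those of $\HNT=\HNT_{\aleph_1}$ \emph{hereditarily nontypical}.
\end{definition}

Each $\HNT_\kappa$ is an inner model of $\ZF$ containing $\HOD$. The argument, given for $\HNT$ in \cite{tz}, is that $\HNT_\kappa$ is closed under the G\"odel operations and contains each of its own $\OD$ subsets. The union of all these models is $\rV$, and Hamkins and Leahy \cite{HL} proved that $\HNT_{\aleph_0}=\HOD$.

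Answering questions of Tzouvaras, Kanovei and Lyubetsky \cite{KL1} produced four generic extensions of $\rL$. The first three satisfy, respectively,
\[
\HOD=\HNT\subsetneq\rV,\qquad \HOD\subsetneq\HNT=\rV,\qquad \HOD\subsetneq\HNT\subsetneq\rV,
\]
and in the fourth $\AC$ fails in $\HNT$. In \cite{KL2} they showed that the third configuration occurs with $\HOD=\rL$ and $\HNT=\rL[a]$. In these examples the new nontypical reals come from Jensen-type forcing notions built in $\rL$ for the purpose. This leaves the general question open.

\begin{problem}\label{q1}
Which models of $\ZF$ can be $\HNT$? Which pairs of models can be $\langle\HOD,\HNT\rangle$?
\end{problem}

Our main result is a complete answer. Below, a \emph{model} is a countable transitive model, and an extension of a model has the same ordinals. The least extension of $N$ that satisfies $\ZF$ and contains the set $X$ is denoted by $N(X)$. We call $M$ a \emph{symmetric extension} of $N$ if $M=N(X)$ for some $X$ in a set-generic extension of $N$. (By Grigorieff \cite{gri} this agrees with the usual meaning of the term.) Blass's principle $\SVC$ \cite{bl} says that there is a set $S$ such that every nonempty set is a surjective image of $\eta\times S$ for some ordinal $\eta$.

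\begin{theorem}\label{A}
For a model $M$ of $\ZF$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $M=\HNT_\kappa^W$ for some model $W$ of $\ZFC$ and some infinite cardinal $\kappa$ of $W$;
\item[\rm(ii)] $M$ satisfies $\SVC$;
\item[\rm(iii)] for every ordinal $\gamma\in M$ there is a model $W\supsetneq M$ of $\ZFC$ in which $\HNT=M$ and $\HNT_\kappa=M$ for all uncountable $\kappa\le\aleph_\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
For a model $N$ of $\ZFC$ and a model $M$ of $\ZF$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $N=\HOD^W$ and $M=\HNT_\kappa^W$ for some model $W$ of $\ZFC$ and some infinite cardinal $\kappa$ of $W$;
\item[\rm(ii)] $M$ is a symmetric extension of $N$, and every set of ordinals definable in $M$ from parameters in $N$ belongs to $N$;
\item[\rm(iii)] clause {\rm(iii)} of Theorem~\ref{A} holds with the additional requirement $\HOD^W=N$.
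\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
$\ZFC$ proves that a sentence $\varphi$ holds in $\HNT$ if and only if $\ZF+\SVC$ proves $\varphi$.
\end{corollary}

Some bound on $\kappa$ is needed in (iii), since the classes $\HNT_\kappa^W$ exhaust $W$. We also treat the question with which \cite{KL1} ends.

\begin{problem}[\cite{KL1}]\label{q2}
Let $c$ be a Cohen real over $\rL$. Is $\NT=\OD$ true in $\rL[c]$?
\end{problem}

Theorem~\ref{D} gives a positive answer in a general form: for every collapse forcing $\lambda^{<\omega}$, over every ground model, and for all definable sets of size less than the continuum. Earlier results concern countable $\OD$ sets of reals in Cohen and other extensions \cite{KL3}, and countable $\OD$ sets of sets of reals in the Solovay model \cite{kan}. Countable $\OD$ sets in a Cohen extension are also the subject of a recent note by Chen, which we know only from the account in \cite[\S\,3]{chen}. We therefore claim no priority for the countable Cohen case.

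Section~\ref{nec} shows that the conditions in Theorems~\ref{A} and \ref{B} are necessary. Sufficiency is reduced in Section~\ref{real} to the construction of one model, which occupies Sections~\ref{mark}--\ref{fin}. Section~\ref{coll}, on Problem~\ref{q2}, is independent of the others.

\section{Results used in the proofs}

We freely use the product forcing theorem, as well as the fact that in a weakly homogeneous forcing the weakest condition decides all statements about ground model sets. We also need the following.

\begin{enumerate}
\item[(F1)] A model of $\ZFC$ lying between a model $N$ of $\ZFC$ and a set-generic extension of $N$ is a set-generic extension of $N$ \cite[15.43]{jech}.
\item[(F2)] (Vop\v enka) In $\ZFC$, every set of ordinals belongs to a set-generic extension of $\HOD$ \cite[15.46]{jech}.
\item[(F3)] (Easton) If $k\times H$ is generic over $N\models\ZFC$ for the product of a forcing of size $<\nu$ and a ${<}\nu$-closed forcing, $\nu$ regular, then all sequences of ordinals of length $<\nu$ in $N[k][H]$ belong to $N[k]$ \cite[15.19]{jech}.
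\item[(F4)] (Solovay) If $G\times H$ is product-generic over $M\models\ZF$, then $M[G]\cap M[H]=M$; see \cite[\S\,2]{us}.
\item[(F5)] (Blass \cite{bl}, Usuba \cite[\S\,1]{us}) If $M\models\ZF+\SVC$, then $M=N(X)$ for a set $X$ and a definable inner model $N\models\ZFC$ such that some set-generic extension of $M$ is a set-generic extension of $N$.
\item[(F6)] (Foreman and Magidor \cite[Theorem 7]{FM}) Let $\lambda_0<\lambda_1<\cdots$ be uncountable regular cardinals, and let each $S_n\subseteq\lambda_n$ be a stationary set of ordinals of cofinality $\omega$. Every structure in a countable language whose universe includes $\sup_n\lambda_n$ has a countable elementary substructure $\gm$ with $\sup(\gm\cap\lambda_n)\in S_n$ for all $n$.
\item[(F7)] (Vop\v enka and H\'ajek, see \cite[\S\,3.5]{gri}) If $G,G'$ are generic over $V\models\ZFC$ for a complete Boolean algebra $\dB$, and $V[G]=V[G']$, then an automorphism of $\dB$ in $V$ maps $G$ onto $G'$.
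\item[(F8)] (Laver \cite{lav}, Woodin) A model $V$ of $\ZFC$ is definable in each of its set-generic extensions from a parameter in $V$.
\end{enumerate}

\section{Nontypical sets form a symmetric extension of HOD}\label{nec}

The next theorem gives the necessary conditions in Problem~\ref{q1}.

\begin{theorem}[in $\ZFC$]\label{tnec}
Let $\kappa$ be an infinite cardinal. Then $\HNT_\kappa$ satisfies $\SVC$, and $\HNT_\kappa=\HOD(R)$ for a set $R$ that belongs to a set-generic extension of $\HOD$.
\end{theorem}

Put $M=\HNT_\kappa$, and let $S$ be the set of all $x\in M$ whose transitive closure has size $\le\kappa$. Then $S$ is $\OD$, so $S\in M$. The word ``least'', applied to $\OD$ sets, refers to the canonical wellordering of $\OD$.

\begin{lemma}\label{inj}
There is an injection $j:M\to\Ord\times S$ definable from $\kappa$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is an $\OD$ subset of $M$ of size $\le\kappa$. Every member of $M$ belongs to a small set. So for distinct $x,y\in M$ there is a least small set $B_{xy}$ meeting $x\mathbin\triangle y$. Given a small set $A$, put
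\[
A_0=A,\qquad A_{n+1}=A_n\cup\bigcup\{B_{xy}:x,y\in A_n,\ x\ne y\},\qquad C=\bigcup_nA_n .
\]
Then $C$ is small and $\langle C,\in\rangle$ is extensional. Let $\pi_A:C\to\bar C$ be its transitive collapse, an $\OD$ map.

Any $x\in C$ lies in an $\OD$ set $B$ of size $<\kappa$, and then $\pi_A(x)$ lies in the $\OD$ set $\pi_A[B\cap C]$ of size $<\kappa$. Hence $\bar C\subseteq\NT_\kappa$. Since $\bar C$ is transitive and has size $\le\kappa$, we get $\bar C\subseteq S$.

Now let $j(x)=\langle\xi,\pi_A(x)\rangle$, where $A$ is the least small set containing $x$, and $\xi$ is the position of $A$ in the wellordering of $\OD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tnec}]
Let $\beta$ be a limit ordinal and $Y=M\cap V_\beta$. The map $j\res Y$ is an $\OD$ subset of $M$, so it belongs to $M$. It injects $Y$ into some $\eta\times S$. Thus $S$ witnesses $\SVC$ in $M$.

Let $R=\langle R_\iota:\iota<\mu\rangle$ list the $\OD$ subsets of $S\times S$ in the canonical order. Then $R\in M$, so $\HOD(R)\subseteq M$. Conversely, with $Y$ and $\eta$ as above, consider the $\OD$ relation
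\[
E=\{\langle j(x),j(y)\rangle:x\in y\in Y\}.
\]
For $\xi,\zeta<\eta$, the set $\{\langle u,v\rangle:\langle\xi,u\rangle\mathrel E\langle\zeta,v\rangle\}$ is $\OD$, so it equals $R_{e(\xi,\zeta)}$ for a unique $e(\xi,\zeta)<\mu$. The function $e$ belongs to $\HOD$. Hence $E\in\HOD(R)$, and so its transitive collapse $Y$ is in $\HOD(R)$. This proves $M=\HOD(R)$.

Finally, $R$ is coded by a set of ordinals, so (F2) applies.
\end{proof}

\section{A model with prescribed nontypical sets}\label{real}

The converse direction of Problem~\ref{q1} rests on the following theorem.

\begin{theorem}\label{treal}
Let $M$ be a symmetric extension of a model $N$ of $\ZFC$, and let $\gamma\in N$ be a nonzero ordinal. There is an extension $W\supsetneq M$ satisfying $\ZFC$ such that:
\begin{enumerate}
\item[\rm(a)] in $W$, $\HNT_\kappa=M$ for all uncountable $\kappa\le\aleph_\gamma$;
\item[\rm(b)] $N\subseteq\HOD^W$, and every set of ordinals in $\HOD^W$ is definable in $M$ from parameters in $N$.
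\end{enumerate}
If $N$ satisfies $\rV=\rL$, then $W$ can be a set-generic extension of $N$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{A} and \ref{B} from Theorem~\ref{treal}]
In both theorems (iii) trivially implies (i).

Assume (i). Theorem~\ref{tnec}, applied in $W$, shows that $M$ satisfies $\SVC$ and is a symmetric extension of $\HOD^W$. As $M$ is definable in $W$ from $\kappa$, a set definable in $M$ from members of $\HOD^W$ is $\OD$ in $W$. This gives (ii) in both theorems.

Assume (ii) of Theorem~\ref{A}. By (F5), $M$ is a symmetric extension of a model of $\ZFC$, and (a) gives (iii).

Assume (ii) of Theorem~\ref{B}. By (b), the $\ZFC$ models $N\subseteq\HOD^W$ have the same sets of ordinals, so they are equal. Together with (a), this gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
One direction is Theorem~\ref{tnec}. For the other, suppose that $\ZF+\SVC+\neg\varphi$ is consistent, and argue in this theory. Any given finite part of it holds in some $V_\alpha$. Under $\SVC$ the axiom of choice can be forced \cite{bl}, and in the extension this finite part has a countable transitive model $M$. As usual in forcing, only finitely many axioms are needed in $M$ to obtain $W$, to prove $\HNT^W=M$, and to verify a given finite part of $\ZFC$ in $W$. Hence $\ZFC$ is consistent with the failure of $\varphi$ in $\HNT$.
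\end{proof}

Here is the plan for Theorem~\ref{treal}, whose proof ends in Section~\ref{fin}. Write $M=N(X)$. If $X$ becomes countable and $\OD$, and all sets of $N$ become $\OD$, then all sets of $M$ become nontypical. The difficulty is to make $X$ definable without making anything outside $M$ hereditarily nontypical. In particular we cannot simply code an enumeration of $X$. Instead we collapse $X$ in two mutually generic extensions of $M$, and make the \emph{set of all reals} of each extension definable. Then $X$ is recovered from what the two extensions have in common.

\section{Making the reals of an intermediate model definable}\label{mark}

Suppose that $N\subseteq N'\subseteq U$ are models of $\ZFC$, each a set-generic extension of the preceding one. Let $\nu$ be an uncountable regular cardinal of $N$, larger than the sizes of both forcing notions. In $N$, put $\lambda_n=\nu^{+(n+1)}$ and $\lambda=\sup_n\lambda_n$. Still in $N$, split the ordinals of cofinality $\omega$ below each $\lambda_n$ into two stationary sets $S_n^0,S_n^1$. In $N'$ the cardinals $\nu,\lambda_n$ remain regular and these sets remain stationary.

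Following Foreman and Magidor \cite{FM}, we read information from the suprema of a set. For $a\subseteq\lambda$ define $z_a\in2^\omega$ by
\[
z_a(n)=1\iff\sup(a\cap\lambda_n)\in S^1_n .
\]
In an extension where $\nu$ is regular, call $z\in2^\omega$ \emph{marked at $\nu$} if there is a surjection $f:\nu\to\lambda$ such that the set
\[
E_z(f)=\{\alpha<\nu:z_{f[\alpha]}=z\}
\]
is stationary in $\nu$. The choice of $f$ does not matter, since two surjections $f,f'$ satisfy $f[\alpha]=f'[\alpha]$ for club many $\alpha$. The definition has parameters only in $N$. It is unaffected by passing to an extension with no new $\nu$-sequences of ordinals.

\begin{lemma}\label{lmark}
Let $H$ be generic over $U$ for the forcing $\dQ=(\lambda^{<\nu})^{N'}$. Then $U[H]$ has no sequences of ordinals of length $<\nu$ outside $U$. In $U[H]$, the reals marked at $\nu$ are exactly the reals of $N'$.
\end{lemma}

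\begin{proof}
Write $U=N'[k]$, where $k$ is generic for a forcing of size $<\nu$. Then $U[H]=N'[H][k]$. The first claim is (F3), and it follows that $\nu$ stays regular.

Let $f=\bigcup H$, a surjection from $\nu$ onto $\lambda$. For $\alpha<\nu$ we have $f[\alpha]\in N'$, and hence $z_{f[\alpha]}\in N'$. So $E_z(f)$ is empty if $z\notin N'$.

Now let $z\in N'$. It is enough to show that $E_z(f)$ is stationary in $N'[H]$, because forcing of size $<\nu$ preserves stationary subsets of $\nu$. We argue in $N'$. Let $q\in\dQ$, and let $\dot C$ be a name for a club in $\nu$. For a large regular $\chi$, (F6) gives a countable $\gm\prec H(\chi)$ containing $q,\dot C,\dQ,\nu,\lambda$ and all $\lambda_n$, such that
\[
\sup(\gm\cap\lambda_n)\in S_n^{z(n)}\quad\text{for all }n.
\]
Choose conditions $q=q_0\subseteq q_1\subseteq\cdots$ in $\gm$ that meet every dense subset of $\dQ$ belonging to $\gm$. Their union $q^*$ is a condition with domain $\alpha=\sup(\gm\cap\nu)$. It forces that $\dot C$ is unbounded in $\alpha$, and hence that $\alpha\in\dot C$.

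By density, $\gm\cap\lambda\subseteq\ran q^*$. On the other hand, $\sup(\ran q_i\cap\lambda_n)\in\gm\cap\lambda_n$ for all $i,n$, since $\lambda_n>\nu$ is regular. Therefore $\sup(\ran q^*\cap\lambda_n)=\sup(\gm\cap\lambda_n)$ for all $n$, and so $z_{\ran q^*}=z$. Thus $q^*$ forces $\alpha\in\dot C\cap E_z(\dot f)$.
\end{proof}

Note that $\dQ$ is weakly homogeneous, by coordinatewise permutations of $\lambda$.

\section{Making the ground model ordinal definable}\label{code}

Roguski \cite{rog} proved that every model of $\ZFC$ is the $\HOD$ of an extension. We use the forcing of Fuchs, Hamkins and Reitz \cite[Theorem 66]{FHR} for this purpose, started above a given cardinal.

\begin{lemma}\label{lcode}
Let $U'=N[h]$ be a set-generic extension of a model $N$ of $\ZFC$, and let $\rho\in N$ be an ordinal. There is an extension $W$ of $U'$ satisfying $\ZFC$ such that:
\begin{enumerate}
\item[\rm(1)] $N\subseteq\HOD^W$;
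\item[\rm(2)] all $\rho$-sequences of ordinals in $W$ belong to $U'$;
\item[\rm(3)] for every $\beta$ there are a weakly homogeneous forcing $\dQ\in N$ and a filter $K'$, $\dQ$-generic over $U'$, such that $V_\beta^W=V_\beta^{U'[K']}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ satisfies $\rV=\rL$, take $W=U'$. In general, we may assume that $\rho$ is an infinite cardinal of $N$ and that the forcing for $h$ has size $\le\rho$. In $N$, let $\langle\mu_\xi:\xi\in\Ord\rangle$ enumerate the strong limit cardinals above $\rho$. Put $\delta_\xi=\mu_{\xi+1}^+$ and
\[
\mathbb A^0_\xi=\Add(\delta_\xi^+,1),\qquad
\mathbb A^1_\xi=\Add\bigl(\delta_\xi,(2^{<\delta_\xi})^{++}\bigr).
\]
The first forcing makes GCH true at $\delta_\xi$ and the second makes it false there. Let $K$ be generic over $N$ for the set-support class product of the lottery sums $\mathbb A^0_\xi\oplus\mathbb A^1_\xi$. Let $s(\xi)\in2$ indicate the summand chosen by $K$ at $\xi$.

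For each $\xi$, the part of the product below $\xi$ has size $<\mu_{\xi+1}$, and the part from $\xi$ on is ${<}\delta_\xi$-closed. As in \cite{FHR}, it follows that $N[K]\models\ZFC$, that the class of strong limit cardinals and the cardinals $\delta_\xi$ are preserved, and that GCH holds at $\delta_\xi$ in $N[K]$ iff $s(\xi)=0$.

The product adds no $\rho$-sequences, so $h$ is generic over $N[K]$. Put $W=N[K][h]$. The forcing for $h$ is too small to affect the facts just listed, so $s$ is definable in $W$ from $\rho$. By density, every transfinite binary sequence in $N$ occurs as an interval of $s$. Every set of $N$ is coded by such a sequence, so (1) holds. Claim (2) follows from (F3).

For (3), take $\xi>\beta$. A single condition decides $s\res\xi$, so $s\res\xi\in N$. The part of $K$ below $\xi$ gives a filter $K'$, generic over $U'$ for the full product $\dQ=\prod_{\zeta<\xi}\mathbb A_\zeta^{s(\zeta)}\in N$. This product is weakly homogeneous because its factors are. By (F3), the rest of $K$ adds no sequences of ordinals of length $<\delta_\xi$ to $U'[K']$. Since $|V_\beta|\le\mu_\beta<\delta_\xi$ in $W$, it leaves $V_\beta$ unchanged.
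\end{proof}

\section{Construction of the model}\label{con}

Let $N,M,\gamma$ be as in Theorem~\ref{treal}, with $M=N(X)\subseteq N[g]$ for a set-generic $g$. Replacing $X$ by a sufficiently long initial segment of $M$, we may assume that
\[
X=V_\alpha^M,\qquad\alpha>\omega .
\]
Take an infinite cardinal $\delta$ of $N$ that bounds both the size of the forcing for $g$ and $|X|^{N[g]}$. Put $\theta=(\delta^{+(\gamma+1)})^N$.

\medskip\noindent\textbf{Step 1: many collapses of $X$.}
Let $I=2\times\theta$, with \emph{halves} $I_e=\{e\}\times\theta$ for $e=0,1$. Let $\dP\in M$ consist of all finite partial functions from $I\times\omega$ to $X$. Take $G$ to be $\dP$-generic over $N[g]$, and hence over $M$. We identify $G$ with a family of surjections $G_i:\omega\to X$, $i\in I$. For $J\subseteq I$ in $N$ put $M_J=M[G\res J]$, and let
\[
N_0=M_{I_0},\qquad N_1=M_{I_1},\qquad U=M_I .
\]
In $N[g]$ the forcing $\dP$ is $\delta^+$-cc. So the cardinals of $N$ above $\delta$ remain cardinals in $U$, and $\theta\ge\aleph_\gamma^U$ is regular in $U$.

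Say that a real $r$, viewed as a binary relation on $\omega$, \emph{codes} a transitive set $Z$ if there is a surjection $\phi:\omega\to Z$ with $m\mathrel rn\iff\phi(m)\in\phi(n)$. In that case $\phi(n)=\{\phi(m):m\mathrel rn\}$, so $\phi$ and $Z$ belong to every model of $\ZF$ containing $r$.

The map $G_i$ yields a real $r_i$ coding $X$, and therefore $M_{\{i\}}=N[r_i]$ satisfies $\ZFC$. If $i\in J$, then $M_J$ is an extension of $M_{\{i\}}$ by a finite-support product of countable forcings, so it also satisfies $\ZFC$. By (F1), $N_0,N_1,U$ are set-generic extensions of $N$. By (F4),
\begin{equation}\label{cap}
M_J\cap M_{J'}=M\quad\text{whenever }J\cap J'=\varnothing .
\end{equation}

\medskip\noindent\textbf{Step 2: two markings.}
Apply Lemma~\ref{lmark} to $N\subseteq N_0\subseteq U$, with a sufficiently large $\nu_0>\theta$. This gives a forcing $\dQ_0\in N_0$ and an extension $U[H_0]$. Apply the lemma again to $N\subseteq N_1\subseteq U[H_0]$, with a sufficiently large $\nu_1>\nu_0$. This gives $\dQ_1\in N_1$ and $U'=U[H_0][H_1]$, a set-generic extension of $N$.

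\medskip\noindent\textbf{Step 3: coding $N$.}
Let $W$ be given by Lemma~\ref{lcode} for $U'$ and $\rho=\nu_1$. Then $W\ne M$, since $G_i\notin M$. If $N$ satisfies $\rV=\rL$, then $W=U'$ is set-generic over $N$. The model $W$ has the following properties.
\begin{enumerate}
\item[(W1)] Every sequence in $W$ of length $\le\theta$, with terms in $U$, belongs to $U$. In particular $\theta$ is regular and $\theta\ge\aleph_\gamma$ in $W$.
\item[(W2)] $N\subseteq\HOD^W$.
\item[(W3)] The sets $2^\omega\cap N_0$ and $2^\omega\cap N_1$ are $\OD$ in $W$.
\end{enumerate}
For (W3), note that no $\nu_e$-sequences of ordinals are added after $H_e$. So $2^\omega\cap N_e$ is the set of reals marked at $\nu_e$ in $W$. The parameters of this definition are $\OD$ by (W2).

\begin{lemma}\label{lower}
In $W$, every element of $M$ is nontypical and is included in an $\OD$ set $Y\in M$.
\end{lemma}

\begin{proof}
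We first show that $X$ is $\OD$. Consider the transitive sets $Z\subseteq V_\alpha$ that are coded both by a real in $N_0$ and by a real in $N_1$. The set $X$ is one of them. Any such $Z$ belongs to $N_0\cap N_1=M$, so $Z\subseteq V_\alpha^M=X$. Hence $X$ is the largest of these sets, and it is $\OD$ by (W3).

Now $M=N(X)$ is the union of the transitive sets
\[
Y_{\beta\eta}=L_\eta\bigl(V_\beta^N\cup X\cup\{X\}\bigr)\in M,
\]
and these are $\OD$ by (W2). This proves the second claim.

Every $y\in M$ is definable over some $Y_{\beta\eta}$ from $X$, finitely many members of $N$, and a tuple $t\in X^{<\omega}$. Keep everything except $t$ fixed, and let $t$ range over the countable $\OD$ set $X^{<\omega}$. The sets so defined form a countable $\OD$ set containing $y$.
\end{proof}

Since $M$ is transitive, we conclude that $M\subseteq\HNT^W$.

\section{The model: finalization}\label{fin}

It remains to bound $\HOD^W$ and $\HNT_\theta^W$ from above. Call a permutation $\pi\in N$ of $I$ \emph{admissible} if it preserves both halves. It induces an automorphism of $\dP$ in $M$. The permuted family $G^\pi=\langle G_{\pi(i)}:i\in I\rangle$ is generic over $M$ and produces the same models $N_0,N_1,U$. Hence it produces the same forcings $\dQ_0,\dQ_1$, because $\dQ_e$ is definable in $N_e$ from ordinals.

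\begin{lemma}\label{desc}
Let $y\in W$ be definable in $W$ from a parameter $p\in M$.
\begin{enumerate}
\item[\rm(i)] If $y\subseteq U$, then $y\in U$, and $y$ is definable in $U$ from $p,\dQ_0,\dQ_1$ and parameters in $N$.
\item[\rm(ii)] If $y\subseteq M$, then $y\in M$, and $y$ is definable in $M$ from $p$ and parameters in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By reflection, $y=\{u\in V_\beta^W:V_\beta^W\models\varphi(u,p)\}$ for some $\beta$ and $\varphi$. Take $\dQ\in N$ and $K'$ as in Lemma~\ref{lcode}(3). The filter $H_0\times H_1\times K'$ is generic over $U$ for the weakly homogeneous forcing $\dQ_0\times\dQ_1\times\dQ$. So $y$ is the set of all $u\in V_\beta^U$ for which the weakest condition of this product forces $V_\beta\models\varphi(u,p)$.

(ii) Any condition in $\dP$ can be made compatible with any other by an admissible permutation. So the empty condition decides every statement about $\dQ_0,\dQ_1$ and members of $M$. Apply this to the definition of $y$ given by (i). The forcing $\dP$ and the canonical names for $\dQ_0,\dQ_1$ are definable in $M$ from ordinals, since $X=V_\alpha^M$. The claim follows.
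\end{proof}

Claim (b) of Theorem~\ref{treal} follows from (W2) and Lemma~\ref{desc}(ii). For (a) we need one more lemma.

\begin{lemma}\label{few}
Let $\cA\in U$ be definable in $U$ from $\dQ_0,\dQ_1$ and parameters in $M$. Suppose that $y\in\cA$, that $y\subseteq Y\in M$, and that both $\cA$ and $y$ have size $<\theta$ in $U$. Then $y\in M$.
\end{lemma}

\begin{proof}
Fix $i\in I$. Then $U$ is an extension of the $\ZFC$ model $M_{\{i\}}$ by a finite-support product of countable forcings. Each term of an enumeration of $y$ is decided by a countable antichain. As $|y|<\theta$ and $\theta$ is regular, $y\in M_J$ for some $J=2\times\beta$ with $0<\beta<\theta$.

Suppose that $y\notin M$. Take a name $\tau\in M$ for $y$ that involves only coordinates in $J$. Take $q\in G$ forcing that $\tau$ belongs to the set given by the definition of $\cA$, and that $\tau\notin M$. Enlarging $\beta$, we may assume that $q$ also involves only coordinates in $J$.

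For $0<\xi<\theta$, let $\pi_\xi$ be the admissible permutation that exchanges $\langle e,\eta\rangle$ with $\langle e,\beta\cdot\xi+\eta\rangle$ for all $e<2$ and $\eta<\beta$. The sets $J_\xi=\pi_\xi[J]$ are pairwise disjoint. By genericity, $G^{\pi_\xi}$ extends $q$ for unboundedly many $\xi<\theta$. For each such $\xi$, the value $y_\xi$ of $\tau$ under $G^{\pi_\xi}$ satisfies
\[
y_\xi\in\cA,\qquad y_\xi\in M_{J_\xi}\smallsetminus M .
\]
By \eqref{cap} these values are pairwise distinct. So $|\cA|\ge\theta$ in $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treal}(a)]
We know that $M\subseteq\HNT^W$ and $\theta\ge\aleph_\gamma^W$. So it suffices to prove $\HNT_\theta^W\subseteq M$. By $\in$-induction, let $x\in\HNT_\theta^W$ and $x\subseteq M$. We have to show that $x\in M$.

Argue in $W$. The set $x$ is included in some $V_\beta^M$, so by Lemma~\ref{lower} it is included in an $\OD$ set $Y\in M$. Hence $x$ belongs to an $\OD$ set $\cA\subseteq\cP(Y)$ with $|\cA|<\theta$.

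As in the treatment of the Cohen model in \cite{KL1}, we separate the members of $\cA$ by a set of few points. By Lemma~\ref{lower}, each element of $Y$ lies in a countable $\OD$ subset of $Y$. For distinct $y,y'\in\cA$, take the least countable $\OD$ subset of $Y$ that meets $y\mathbin\triangle y'$. Let $B$ be the union of all these sets. Then $B$ is $\OD$, $|B|<\theta$, and the map $y\mapsto y\cap B$ is injective on $\cA$.

The set $\cA'=\{y\cap B:y\in\cA\}$ is $\OD$. By (W1), its elements belong to $U$ and have size $<\theta$ there. By Lemma~\ref{desc}(i), $\cA'$ belongs to $U$ and is definable there from $\dQ_0,\dQ_1$ and parameters in $N$. By (W1) again, $|\cA'|<\theta$ in $U$. So Lemma~\ref{few} gives $x\cap B\in M$.

Finally, $x$ is the only member of $\cA$ whose intersection with $B$ is $x\cap B$. Thus $x$ is definable in $W$ from a parameter in $M$, and $x\in M$ by Lemma~\ref{desc}(ii).
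\end{proof}

This completes the proofs of Theorems~\ref{treal}, \ref{A} and \ref{B}.

\section{Models in which all nontypical sets are definable}\label{coll}

We turn to Problem~\ref{q2}. If $V$ is a ground model, then $\OD(V)$ denotes the class of sets definable in the extension from parameters in $V$. For $V=\rL$ this is $\OD$.

\begin{theorem}\label{D}
Let $\lambda$ be an infinite cardinal of a model $V$ of $\ZFC$, and let $G$ be generic over $V$ for $\lambda^{<\omega}$. In $V[G]$, every $\OD(V)$ set of cardinality $<2^{\aleph_0}$ consists of $\OD(V)$ elements.
\end{theorem}

The case $\lambda=\omega$, $V=\rL$ answers Problem~\ref{q2}. The bound is optimal, since the set of all reals is $\OD$ and has elements outside $\OD(V)$. Our argument is modelled on proofs of the small index property by conjugation of generic automorphisms \cite{HHLS,KR}.

In $V$, let $\dB$ be the Boolean completion of $\lambda^{<\omega}$. For every nonzero $u\in\dB$, the algebra $\dB\res u$ is isomorphic to $\dB$. An \emph{arrow} $h:u\to v$ is an isomorphism $\dB\res u\to\dB\res v$ in $V$, where $u,v\ne0$. It sends a generic filter $F\ni u$ to a generic filter $hF\ni v$, and $V[hF]=V[F]$. An arrow is a \emph{swap} if $u\wedge v=0$, and it is \emph{below} $w$ if $u,v\le w$.

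Fix a $\dB$-name $\tau$. An arrow $h:u\to v$ \emph{keeps} $\tau$ if $u$ forces $\tau[h\dot F]=\tau[\dot F]$, where $\dot F$ names the generic filter. It \emph{moves} $\tau$ if $u$ forces $\tau[h\dot F]\ne\tau[\dot F]$. Both properties pass to restrictions of $h$.

\begin{lemma}\label{swap}
Let $F\ne F'$ be generic filters containing $w$, with $V[F]=V[F']$. Then there is a swap below $w$ that keeps $\tau$ if $\tau[F]=\tau[F']$, and moves $\tau$ otherwise.
\end{lemma}

\begin{proof}
By (F7), take an automorphism $h$ with $hF=F'$, and pick $b\in F\smallsetminus F'$. Restrict $h$ to an element of $F$ that lies below $w\wedge b\wedge h^{-1}(w\wedge\neg b)$ and decides whether $\tau[h\dot F]=\tau[\dot F]$.
\end{proof}

\begin{lemma}\label{many}
Suppose that below every nonzero $u\le w$ there is a swap that moves $\tau$, where $w\ne0$. Then some generic extension of $V$ contains a family $\langle F_A:A\in\cP(\lambda)^V\rangle$ of $\dB$-generic filters containing $w$, each generating this extension, such that the values $\tau[F_A]$ are pairwise distinct.
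\end{lemma}

\begin{proof}[Proof of Theorem~\ref{D} from Lemma~\ref{many}]
Let $\cA$ be an $\OD(V)$ set of size $<2^{\aleph_0}$ in $V[G]$. Suppose that $x=\tau[G]\in\cA$ is not $\OD(V)$.

Call $u\ne0$ \emph{stable} if no swap below $u$ moves $\tau$. If some $u\in G$ were stable, then by Lemma~\ref{swap} the set $x$ would be the common value $\tau[F]$ for all generic $F\ni u$ with $V[F]=V[G]$. By (F8), $x$ would be $\OD(V)$. So $G$ has no stable element. By genericity, some $w\in G$ has no stable element below it. We may assume that $w$ also forces that the definition of $\cA$ yields a set of size $<2^{\aleph_0}$ containing $\tau$.

Apply Lemma~\ref{many}. In the resulting extension, all the values $\tau[F_A]$ belong to the one set given by the definition of $\cA$. So this set has size at least $|\cP(\lambda)^V|$. But $2^{\aleph_0}\le|\cP(\lambda)^V|$ there, by counting nice names for reals. This contradicts the choice of $w$.
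\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}]
Let $T$ be the tree of all pairs $\langle s,e\rangle$ with $s\in\lambda^n$ and $e\in2^n$, $n<\omega$. It is isomorphic to $\lambda^{<\omega}$. We write $s\alpha$ and $ei$ for one-term extensions.

\smallskip
\emph{Case 1: for some nonzero $u\le w$, no swap below $u$ keeps $\tau$.}
Identify $\dB\res u$ with the completion of $T$, and take a generic branch $\langle\mathbf s,\mathbf e\rangle$. For $A\in\cP(\lambda)^V$, change $\mathbf e(n)$ at exactly those $n$ for which $\mathbf s(n)\in A$, and let $F_A$ be the resulting generic filter. These filters generate the same extension. They are distinct because $\mathbf s$ is onto $\lambda$. By Lemma~\ref{swap}, the values $\tau[F_A]$ are distinct.

\smallskip
\emph{Case 2: below every nonzero $u\le w$ there are swaps of both kinds.}
Replacing $\dB$ by $\dB\res w$, assume that $w=1$. We work in $V$. Let $D_n$ be the $n$th level of a dense copy of $\lambda^{<\omega}$ in $\dB$. For each $n$, fix a map $c_n:\lambda\to2^n\times\lambda$ that takes every value $\lambda$ times.

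Fix $A\subseteq\lambda$. By recursion on $n$ we define elements $a_s$ and arrows $h_{s,e}:a_s\to u_{s,e}$, for $s\in\lambda^n$ and $e\in2^n$. The elements $u_{s,e}$ of level $n$ will be pairwise disjoint and will form a maximal antichain refining $D_n$. At level $0$ take the identity arrow $1\to1$.

Given $s\in\lambda^n$, partition $a_s$ into nonzero pieces $v_{e,\xi}$, where $\langle e,\xi\rangle\in2^n\times\lambda$. Call a swap $k:a\to b$ below $v_{e,\xi}$ \emph{suitable} if:
\begin{enumerate}
\item[(1)] the swap $h_{s,e}\,k\,h_{s,e}^{-1}$ keeps $\tau$ in case $\xi\in A$, and moves $\tau$ in case $\xi\notin A$;
\item[(2)] for every $e'\in2^n$, each of $h_{s,e'}(a)$ and $h_{s,e'}(b)$ lies below an element of $D_{n+1}$.
\end{enumerate}
There is a suitable swap below every nonzero $v\le v_{e,\xi}$. Indeed, pull back a swap of the required kind from below $h_{s,e}(v)$, and restrict it finitely many times to get (2).

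It follows that $v_{e,\xi}$ can be partitioned into the domains and ranges of exactly $\lambda$ suitable swaps. To see this, split it into $\lambda$ parts and take a maximal disjoint family in each, noting that $\dB$ has no antichain of size $>\lambda$. Index these swaps as $k_{s\alpha}:a_{s\alpha}\to b_{s\alpha}$, where $\alpha$ ranges over $c_n^{-1}(e,\xi)$. Having done so for all pieces, put, for all $\alpha<\lambda$ and all $e\in2^n$,
\[
h_{s\alpha,e0}=h_{s,e}\res(\dB\res a_{s\alpha}),\qquad h_{s\alpha,e1}=h_{s,e}\circ k_{s\alpha}.
\]
The ranges of these arrows, for fixed $s,e$, partition $u_{s,e}$. By (2) they refine $D_{n+1}$. This completes the recursion.

The map $\langle s,e\rangle\mapsto u_{s,e}$ is a dense embedding of $T$ into $\dB$. So a generic branch $t$ of $T$ determines a $\dB$-generic filter $F_A(t)$ with $V[F_A(t)]=V[t]$. By choice in $V$, we may fix these embeddings for all $A$ at once. Put $x_A(t)=\tau[F_A(t)]$.

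Let $s\in\lambda^n$ and $c_n(\alpha)=\langle e,\xi\rangle$. Suppose that a generic branch $t$ passes through $\langle s\alpha,e0\rangle$, and that $t'$ is obtained from $t$ by changing the $n$th binary digit to $1$. We claim that
\begin{equation}\label{flip}
x_A(t)=x_A(t')\iff\xi\in A .
\end{equation}
Consider the swap $j=h_{s,e}\,k_{s\alpha}\,h_{s,e}^{-1}:u_{s\alpha,e0}\to u_{s\alpha,e1}$. We have $j\circ h_{s\alpha,e0}=h_{s\alpha,e1}$. Each later step of the recursion composes both sides on the right with the same map. Hence $j\circ h_{s',e0d}=h_{s',e1d}$ for all $s'\supseteq s\alpha$ and all binary strings $d$ of the appropriate length. Thus $F_A(t')=jF_A(t)$, and \eqref{flip} follows from (1).

Finally, suppose that $A\ne A'$, and that a node $\langle s,e\rangle$ of level $n$ forces $x_A=x_{A'}$. Choose $\xi\in A\mathbin\triangle A'$ and $\alpha$ with $c_n(\alpha)=\langle e,\xi\rangle$, and take $t,t'$ as above. Both branches pass through $\langle s,e\rangle$, so $x_A(t)=x_{A'}(t)$ and $x_A(t')=x_{A'}(t')$. This contradicts \eqref{flip} applied to $A$ and to $A'$. Therefore, for any generic branch $t$, the filters $F_A(t)$ are as required.
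\end{proof}

\section{Comments and questions}

Theorem~\ref{B} applies to every extension $M$ of $N$ by weakly homogeneous set forcing. The trivial forcing gives $\HOD=\HNT\subsetneq\rV$, and any nontrivial one gives $\HOD\subsetneq\HNT\subsetneq\rV$, in both cases with an arbitrary prescribed $\HOD$. For example, a set-generic extension of $\rL$ can satisfy $\HOD=\rL$ and $\HNT=\rL[c]$ with $c$ a Cohen real. The class $\HNT$ computed inside this $\HNT$ is $\rL$, so the operation $\HNT$ is not idempotent.

All symmetric models satisfy $\SVC$ \cite{bl}. So by Theorem~\ref{A}, $\HNT$ can be Cohen's model with a Dedekind-finite infinite set of reals, or the Feferman--L\'evy model in which the continuum is a countable union of countable sets. Since $\rL(\mathbb R)$ satisfies $\SVC$, it can also satisfy the axiom of determinacy, provided that this axiom is consistent with $\ZF$. On the other hand, the Bristol model \cite{kar}, which lies between $\rL$ and $\rL[c]$ but violates $\SVC$, is not the $\HNT_\kappa$ of any model of $\ZFC$.

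Our construction always gives $\HNT\ne\rV$, so it does not replace the model of $\HOD\subsetneq\HNT=\rV$ in \cite{KL1}. Theorem~\ref{tnec} does show that in every such model the universe is a set-generic extension of $\HOD$. Our construction also keeps $\HNT_\kappa$ constant on a long interval of cardinals.

\begin{problem}
Which increasing sequences of models can be initial segments of the hierarchy $\langle\HNT_\kappa:\kappa\ge\aleph_0\rangle$?
\end{problem}

The conclusion of Theorem~\ref{D} fails for Sacks forcing over $\rL$, where Solovay found an $\OD$ pair of non-$\OD$ sets \cite{EK}. Our proof does not cover the following two cases.

\begin{problem}
Does $\NT=\OD$ hold in the random extension of $\rL$? Does it hold, for sets of arbitrary rank, in the Solovay model over $\rL$?
\end{problem}

\end{document}
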